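# The mass of the near-critical 2D Ising model from Griffiths' inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the critical Ising model on $\mathbb Z^2$ in a magnetic field $h\in(0,1]$, we give a short proof that the truncated two-point function is at most $C|x-y|^{-1/4}e^{-ch^{8/15}|x-y|}$. The inputs are Griffiths' inequalities and the two-point and one-arm estimates at zero field. The main step shows that deleting a path from the lattice lowers the moment generating function of the critical magnetization by a fixed factor for each stretch of length of order $h^{-8/15}$. No random currents, random-cluster measures or near-critical crossing estimates enter the argument.

## 1 Introduction

At its critical temperature, the square lattice Ising model has correlations of order $|x-y|^{-1/4}$ [1]. Any nonzero magnetic field makes the truncated correlations decay exponentially [2, 3], and scaling theory predicts a rate of order $h^{8/15}$. Write $\langle\cdot\rangle_{a,h}$ for the critical model on $a\mathbb Z^2$ in the field $a^{15/8}h$, and set $\langle\sigma_x;\sigma_y\rangle=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle$. Camia, Jiang and Newman [4] proved the following.

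**Theorem 1.1.** *There are constants $B_0,C_0\in(0,\infty)$ such that, whenever $a\in(0,1]$, $0<h\le a^{-15/8}$ and $x\neq y$ belong to $a\mathbb Z^2$,*
$$0\le\langle\sigma_x;\sigma_y\rangle_{a,h}\le C_0\,a^{1/4}|x-y|^{-1/4}e^{-B_0h^{8/15}|x-y|}.$$

A second proof was given by Klausen and Raoufi [5]. It is the opening main result of Klausen's thesis [6, Theorem 3.1.1], and it is the result of that thesis which we reprove; the six other papers collected there are not treated.

We obtain Theorem 1.1 from a finite-volume comparison with the zero-field model. Here $\langle\cdot\rangle_{\Lambda,h}$ denotes the critical model on $\Lambda\subset\mathbb Z^2$ with free boundary conditions and field $h$.

**Theorem 1.2.** *There are constants $B_0,C\in(0,\infty)$ with the following property. Let $h>0$ and $x\ne y\in\mathbb Z^2$. Let $\Lambda$ be a finite set containing $y$ and every vertex $v$ with $\|v-x\|_\infty\le\frac12\|x-y\|_\infty$. Then*
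$$0\le\langle\sigma_x;\sigma_y\rangle_{\Lambda,h}\le C\,\langle\sigma_x\sigma_y\rangle_{\Lambda,0}\;e^{-B_0\min(h,1)^{8/15}|x-y|}.$$

*Proof of Theorem 1.1.* Apply Theorem 1.2 to the vertices $x/a$ and $y/a$ with the field $a^{15/8}h\le1$, and let $\Lambda\uparrow\mathbb Z^2$. The exponent becomes $-B_0h^{8/15}|x-y|$. By (2-point) below, the prefactor is at most $CC_1a^{1/4}|x-y|^{-1/4}$. ∎

For $a^{15/8}h>1$ the same argument gives the rate $B_0/a\ge B_0$, so [5, Theorem 1.2] follows for all $h>0$ as well. In [5] the field is multiplied by $\beta_c$, which only affects $B_0$. The matching upper bound on the rate is proved in [4].

**Earlier proofs.** The proof in [4] uses conformal loop and measure ensembles. The proof in [5] explores the backbone of a random current and needs a near-critical RSW theorem [7] together with crossing estimates in rough domains.

The simplest earlier proof we know is by Jiang and Klausen [8]. It starts from the switching lemma and builds loops through the ghost vertex in the random-cluster model, using near-critical RSW and one-arm bounds and a second moment argument on cluster sizes. It then transfers these loops to the loop O(1) model and from there to the random current. Theorem 1.2 also implies the finite-volume statement of [8].

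**The present proof.** As in [5, 8], a connection from $x$ to $y$ must pass through order $h^{8/15}|x-y|$ regions of size $h^{-8/15}$, and each region costs a constant factor. What changes is the source of this factor. A path crossing a strip cuts some box of size $h^{-8/15}$ into two parts of comparable volume. Deleting the path removes a fixed fraction of the variance of the magnetization in that box, and Griffiths' inequalities turn this loss into the required factor. The only quantitative inputs are two zero-field estimates, which [4, 5, 8] also use.

The preliminary tools are classical, and we prove them for completeness.

- Lemma 2.1 uses Lebowitz's duplicated spins [9] and is close to the representation of Chayes, Machta and Redner [10]. An identity of the same form follows from the switching lemma by conditioning on a double current cluster; see [11] for the use of that cluster in a field.
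- The monotonicity in Lemma 2.2 has an analogue for backbones in Aizenman and Fernández [12], recently applied in dimensions $d\ge4$ by Panis [13].
- Inequality (3) is a well-known consequence of the GHS inequality [14]. Camia, Garban and Newman [15] used GHS to bound exponential moments of the magnetization, as we do in (7).

To our knowledge, Proposition 3.1 and its proof are new.

## 2 Preliminaries

Throughout, $\beta=\beta_c=\frac12\log(1+\sqrt2)$. We write $\Lambda_r(z)=\{v\in\mathbb Z^2:\|v-z\|_\infty\le r\}$, $\Lambda_r=\Lambda_r(0)$ and $\partial\Lambda_r=\{v:\|v\|_\infty=r\}$. Paths are nearest-neighbour paths and are identified with their vertex sets.

For a finite set $A\subset\mathbb Z^2$, let $E(A)$ be the set of edges with both endpoints in $A$. For a field $\mathbf h=(h_v)_{v\in\mathbb Z^2}$ with all $h_v\ge0$, let
$$Z_{A,\mathbf h}=\sum_{\sigma\in\{\pm1\}^A}\exp\Big(\beta\sum_{uv\in E(A)}\sigma_u\sigma_v+\sum_{v\in A}h_v\sigma_v\Big),$$
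with $Z_{\emptyset,\mathbf h}=1$, and let $\langle\cdot\rangle_{A,\mathbf h}$ be the corresponding expectation. A constant field is written $h$, and a zero field is omitted. **Under $\langle\cdot\rangle_{A,\mathbf h}$ we set $\sigma_v=0$ for $v\notin A$.** Our main object is the moment generating function
$$Y_A(\mathbf h)=\frac{Z_{A,\mathbf h}}{Z_{A,0}}=\Big\langle\exp\sum_{v\in A}h_v\sigma_v\Big\rangle_A .$$

### Griffiths' inequalities

We use Griffiths' inequalities [16, Chapter 3] in the following form. For any vertices $v_1,\dots,v_k$, with repetitions allowed,
$$\langle\sigma_{v_1}\cdots\sigma_{v_k}\rangle_{A,\mathbf h}\ \text{ is non-negative, and non-decreasing in }A\text{ and in }\mathbf h.\tag{MON}$$
In particular, the limits as $A\uparrow\mathbb Z^2$ exist.

For a finite set $Q$, let $\mathbf b^Q$ be the field whose value at $v\in Q$ is $\beta$ times the number of neighbours of $v$ outside $Q$. Then $\langle\cdot\rangle_Q^+=\langle\cdot\rangle_{Q,\mathbf b^Q}$ is the model with plus boundary conditions. Sending the field to $+\infty$ on $A\setminus Q$ and using (MON) gives
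$$\langle\sigma_u\sigma_v\rangle_A\le\langle\sigma_u\sigma_v\rangle_{A\cap Q,\mathbf b^Q}\qquad\text{for }u,v\in Q.\tag{1}$$
The same argument shows that $\langle\sigma_u\rangle^+_Q$ is non-increasing in $Q\ni u$.

### Estimates at zero field

There are constants $c_1,C_1,C_2\in(0,\infty)$ such that, for all $u\ne v$ and $r\ge1$,
$$c_1|u-v|^{-1/4}\le\langle\sigma_u\sigma_v\rangle_{\mathbb Z^2}\le C_1|u-v|^{-1/4},\tag{2-point}$$
$$\langle\sigma_0\rangle^+_{\Lambda_r}\le C_2\,r^{-1/8}.\tag{1-arm}$$
These are [17, Proposition 5.5 and Lemma 5.4], the latter stated there in the equivalent random-cluster form. The first goes back to Wu [1].

### A cluster formula for the truncated correlation

**Lemma 2.1.** *Let $\Lambda$ be finite and $x,y\in\Lambda$. There are weights $p(\mathcal C)\ge0$, indexed by the connected sets $\mathcal C\subset\Lambda$ containing $x$ and $y$ and independent of $\mathbf h$, such that*
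$$\langle\sigma_x;\sigma_y\rangle_{\Lambda,\mathbf h}=\sum_{\mathcal C}p(\mathcal C)\left(\frac{Y_{\Lambda\setminus\mathcal C}(\mathbf h)}{Y_\Lambda(\mathbf h)}\right)^2,\qquad\sum_{\mathcal C}p(\mathcal C)=\langle\sigma_x\sigma_y\rangle_\Lambda.\tag{2}$$

*Proof.* Take two copies $\sigma,\sigma'$ of the model and put $f_{uv}=e^{\beta(\sigma_u\sigma_v+\sigma'_u\sigma'_v)}-1$. Expanding $\prod_{uv}(1+f_{uv})$ gives
$$2Z_{\Lambda,\mathbf h}^2\,\langle\sigma_x;\sigma_y\rangle_{\Lambda,\mathbf h}=\sum_{F\subset E(\Lambda)}\sum_{\sigma,\sigma'}(\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y)\prod_{uv\in F}f_{uv}\prod_{v\in\Lambda}e^{h_v(\sigma_v+\sigma'_v)}.$$
Let $\mathcal C$ be the vertex set of the component of $x$ in $(\Lambda,F)$. A nonzero term has $\sigma'_x=-\sigma_x$. Moreover, $f_{uv}=0$ if the two copies disagree at $u$ and agree at $v$. Hence every nonzero term has $\sigma'=-\sigma$ on all of $\mathcal C$, and the field on $\mathcal C$ cancels.

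If $y\notin\mathcal C$, flipping both copies on $\mathcal C$ reverses the sign of the term, so these terms sum to zero. If $y\in\mathcal C$, the sum over the spins in $\Lambda\setminus\mathcal C$ and over $F\cap E(\Lambda\setminus\mathcal C)$ equals $Z_{\Lambda\setminus\mathcal C,\mathbf h}^2$. The right-hand side is therefore $\sum_{\mathcal C}4w(\mathcal C)Z^2_{\Lambda\setminus\mathcal C,\mathbf h}$, where
$$w(\mathcal C)=\sum_{\substack{F\subset E(\mathcal C)\\(\mathcal C,F)\text{ connected}}}\ \sum_{\sigma\in\{\pm1\}^{\mathcal C}}\sigma_x\sigma_y\prod_{uv\in F}\big(e^{2\beta\sigma_u\sigma_v}-1\big).$$
Since $e^{2\beta\sigma_u\sigma_v}-1=(\cosh2\beta-1)+\sigma_u\sigma_v\sinh2\beta$, the summand is a polynomial in the spins with non-negative coefficients. Thus $w(\mathcal C)\ge0$.

The first identity in (2) now holds with $p(\mathcal C)=2w(\mathcal C)Z^2_{\Lambda\setminus\mathcal C,0}/Z^2_{\Lambda,0}$. The second is its special case $\mathbf h=0$. ∎

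**Lemma 2.2.** *If $A'\subset A$, then $Y_{A'}(\mathbf h)/Y_A(\mathbf h)$ is non-increasing in each $h_v\ge0$. In particular, $Y_{A'}(\mathbf h)\le Y_A(\mathbf h)$.*

*Proof.* The logarithmic derivative of the ratio in $h_v$ is $\langle\sigma_v\rangle_{A',\mathbf h}-\langle\sigma_v\rangle_{A,\mathbf h}$, which is non-positive by (MON). At $\mathbf h=0$ the ratio equals $1$. ∎

By the two lemmas, $\langle\sigma_u;\sigma_v\rangle_{A,\mathbf h}$ is non-increasing in $\mathbf h$, and for all $u,v$,
$$0\le\langle\sigma_u;\sigma_v\rangle_{A,\mathbf h}\le\langle\sigma_u\sigma_v\rangle_A.\tag{3}$$

## 3 Main result

In view of (2), it remains to bound the ratio $Y_{\Lambda\setminus\mathcal C}/Y_\Lambda$. The following estimate, proved in Section 4, does this for every path.

**Proposition 3.1.** *There are an integer $K\ge1$ and a constant $\delta>0$ such that the following holds. For $h\in(0,1]$, put*
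$$L=\lceil h^{-8/15}\rceil,\qquad R=(K+1)L.$$
*If $\gamma$ is a path in $\Lambda_n$ from $0$ to $\partial\Lambda_n$ and $\Lambda\supset\Lambda_{2n}$ is finite, then*
$$Y_{\Lambda\setminus\gamma}(h)\le e^{-\delta\lfloor n/(2R+1)\rfloor}\,Y_\Lambda(h).$$

*Proof of Theorem 1.2.* The lower bound is part of (3). By translation invariance and monotonicity in the field, we may assume $x=0$ and $h\le1$. Put $n=\lfloor\|y\|_\infty/4\rfloor$, so that $\Lambda\supset\Lambda_{2n}$.

Each set $\mathcal C$ in (2) contains a path from $0$ to $y$. Let $\gamma$ be this path stopped at its first visit to $\partial\Lambda_n$. Lemma 2.2 gives $Y_{\Lambda\setminus\mathcal C}(h)\le Y_{\Lambda\setminus\gamma}(h)$. So by (2) and Proposition 3.1,
$$\langle\sigma_0;\sigma_y\rangle_{\Lambda,h}\le\langle\sigma_0\sigma_y\rangle_\Lambda\;e^{-2\delta\lfloor n/(2R+1)\rfloor}.$$
Since $2R+1\le6(K+1)h^{-8/15}$ and $\|y\|_\infty\ge|y|/\sqrt2$,
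$$\Big\lfloor\frac n{2R+1}\Big\rfloor=\Big\lfloor\frac{\|y\|_\infty}{4(2R+1)}\Big\rfloor\ge\frac{h^{8/15}|y|}{34(K+1)}-1 .$$
The theorem follows with $C=e^{2\delta}$ and $B_0=\delta/(17(K+1))$. ∎

## 4 Proof of Proposition 3.1

Fix an integer $K\ge1$ with
$$2C_2^2K^{-1/4}\le c_1/4 .\tag{4}$$
Let $h\in(0,1]$, and let $L$ and $R$ be as in the proposition. Note that $1\le hL^{15/8}\le4$.

The first lemma shows that separating two nearby spins inside a large box destroys a fixed fraction of their correlation.

**Lemma 4.1.** *Let $Q=\Lambda_R(z)$, and let $A,A'$ be finite sets with $Q\subset A$. If $u\ne v$ lie in $\Lambda_L(z)$ and are not joined by a path in $A'\cap Q$, then*
$$\langle\sigma_u\sigma_v\rangle_A-\langle\sigma_u\sigma_v\rangle_{A'}\ge\tfrac12c_1L^{-1/4}.$$

*Proof.* The box $Q$ contains $\Lambda_{KL}(u)$ and $\Lambda_{KL}(v)$. By (1-arm), both $\langle\sigma_u\rangle^+_Q$ and $\langle\sigma_v\rangle_Q^+$ are at most $m:=C_2(KL)^{-1/8}$. For any finite set $D$, applying (1), then (3) and (MON), we obtain
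$$\langle\sigma_u\sigma_v\rangle_D\le\langle\sigma_u;\sigma_v\rangle_{D\cap Q,\mathbf b^Q}+\langle\sigma_u\rangle_{D\cap Q,\mathbf b^Q}\langle\sigma_v\rangle_{D\cap Q,\mathbf b^Q}\le\langle\sigma_u\sigma_v\rangle_{D\cap Q}+m^2.\tag{5}$$

We use (5) twice. First take $D=A'$. Either one of $u,v$ lies outside $A'$, or they lie in different components of $A'\cap Q$. In both cases $\langle\sigma_u\sigma_v\rangle_{A'\cap Q}=0$, so
$$\langle\sigma_u\sigma_v\rangle_{A'}\le m^2.$$
Next let $D\uparrow\mathbb Z^2$. Since $|u-v|\le3L$ and $3^{-1/4}>3/4$, (MON) and (2-point) give
$$\langle\sigma_u\sigma_v\rangle_A\ge\langle\sigma_u\sigma_v\rangle_Q\ge\langle\sigma_u\sigma_v\rangle_{\mathbb Z^2}-m^2\ge\tfrac34c_1L^{-1/4}-m^2 .$$
Finally, $2m^2\le\frac14c_1L^{-1/4}$ by (4). ∎

The second lemma turns many separated pairs into a constant factor.

**Lemma 4.2.** *There is a constant $\delta>0$, independent of $h$, such that the following holds. Let $B=\Lambda_L(z)$ and $Q=\Lambda_R(z)$, and let $A'\subset A$ be finite sets with $Q\subset A$. Suppose that at least $L^4$ ordered pairs of distinct vertices of $B$ are not joined by a path in $A'\cap Q$. Then $Y_{A'}(h)\le e^{-\delta}Y_A(h)$.*

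*Proof.* Let $M=\sum_{v\in B}\sigma_v$. By Lemma 2.2, switching off the field outside $B$ can only increase the ratio, so
$$\frac{Y_{A'}(h)}{Y_A(h)}\le\frac{\langle e^{hM}\rangle_{A'}}{\langle e^{hM}\rangle_A}=1-\frac{\langle e^{hM}\rangle_A-\langle e^{hM}\rangle_{A'}}{\langle e^{hM}\rangle_A}.$$

Expand $e^{hM}$ in monomials of the spins. By (MON), each monomial contributes a non-negative amount to the last numerator. Keeping only the quadratic terms that come from separated pairs, Lemma 4.1 gives
$$\langle e^{hM}\rangle_A-\langle e^{hM}\rangle_{A'}\ge\frac{h^2}2\cdot L^4\cdot\frac{c_1}2L^{-1/4}\ge\frac{c_1}4 .\tag{6}$$

For the denominator, let $g(t)=\log\langle e^{tM}\rangle_A$, so that $g(0)=g'(0)=0$. For $t\ge0$, (3), (MON) and (2-point) give
$$g''(t)=\sum_{u,v\in B}\langle\sigma_u;\sigma_v\rangle_{A,t\mathbf 1_B}\le|B|\Big(1+\sum_{k=1}^{2L}8k\cdot C_1k^{-1/4}\Big)\le C_3L^{15/4},$$
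where $C_3$ depends only on $C_1$. Hence
$$\langle e^{hM}\rangle_A\le e^{C_3h^2L^{15/4}/2}\le e^{8C_3}.\tag{7}$$
By (6) and (7), the ratio is at most $1-\delta\le e^{-\delta}$ with $\delta=\frac14c_1e^{-8C_3}$. ∎

It remains to find a suitable box in every strip that the path crosses.

*Proof of Proposition 3.1.* Let $J=\lfloor n/(2R+1)\rfloor$. The case $J=0$ is Lemma 2.2, so assume $J\ge1$. After a rotation, $\gamma$ ends on the right side of $\Lambda_n$. We delete $\gamma$ one strip at a time. For $1\le j\le J$, let
$$s_j=j(2R+1)-R,\qquad S_j=\{v\in\mathbb Z^2:|v_1-s_j|\le R\},\qquad A_j=\Lambda\setminus\big(\gamma\cap(S_1\cup\dots\cup S_j)\big),$$
and let $A_0=\Lambda$. The strips $S_j$ are disjoint and lie in $\{0<v_1\le n\}$. Since $\Lambda\setminus\gamma\subset A_J$, by Lemma 2.2 it is enough to show that
$$Y_{A_j}(h)\le e^{-\delta}Y_{A_{j-1}}(h)\qquad\text{for }1\le j\le J.\tag{8}$$

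Fix $j$. Let $U$ be the set of vertices that are joined to $\{v\in S_j:v_2>n\}$ by a path in $S_j\setminus\gamma$. Then $U$ contains every vertex of $S_j$ with $v_2>n$. The path $\gamma\subset\Lambda_n$ contains a left-right crossing of $S_j$, so by planarity $U$ contains no vertex with $v_2<-n$.

Now slide the box $B=\Lambda_L(z)$, with $z=(s_j,k)$, up the strip. The proportion of its vertices that lie in $U$ is $0$ for $k<-n-L$ and $1$ for $k>n+L$. When $k$ increases by one, this proportion changes by at most $1/(2L+1)\le1/3$. So for some $k$ with $|k|\le n+L$ it lies in $[\frac13,\frac23]$. For this $k$,
$$|B\cap U|\cdot|B\setminus U|\ge\tfrac29(2L+1)^4\ge L^4 .$$

Let $Q=\Lambda_R(z)$. As $L+R\le n$, we have $Q\subset S_j\cap\Lambda_{2n}\subset A_{j-1}$. Also $A_j\cap Q\subset S_j\setminus\gamma$, so by the definition of $U$, no vertex of $B\cap U$ is joined to a vertex of $B\setminus U$ by a path in $A_j\cap Q$. Lemma 4.2 with $A=A_{j-1}$ and $A'=A_j$ now gives (8). ∎
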